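# A short proof of the square-energy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tang and Zhang proved that the positive and negative square energies of a connected graph on $n$ vertices are both at least $n-1$. We give a self-contained proof in under a page. It assigns unit vectors to the vertices by an explicit recursion and then completes a square on each edge. The same vectors determine all equality cases, including those for signed graphs, and give a weighted version of the theorem.

## 1. Introduction

Graphs are finite and simple. For a real symmetric matrix $A$, let $s^+(A)$ and $s^-(A)=s^+(-A)$ be the sums of the squares of its positive and of its negative eigenvalues. We write $s^\pm(G)$ when $A$ is the adjacency matrix of $G$.

**Theorem 1** (Liu, Tang and Zhang [8]). *Every connected graph $G$ on $n$ vertices satisfies $\min\{s^+(G),s^-(G)\}\ge n-1$.*

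**Previous work.** Elphick, Farber, Goldberg and Wocjan [5] conjectured this in 2016. Zhang [9] proved the bound $n-\gamma(G)$, where $\gamma$ is the domination number. Akbari, Kumar, Mohar and Pragada [1] proved the bound $3n/4$ for $n\ge4$.

The proof in [8] rests on the following inequality. If $G$ is connected with $n$ vertices and $m$ edges, and $M$ is positive semidefinite and entrywise nonnegative, then
$$
4\Big(\sum_{uv\in E(G)}\sqrt{M_{uv}}\Big)^2\le(2m-n+1)\sum_{u,v}M_{uv}. \tag{1}
$$
Its proof is an induction with five steps:

1. Fold the non-edge entries of $M$ onto the diagonal.
2. At a cut vertex, split $M$ using orthogonal projections of a Gram representation, and recombine by Cauchy–Schwarz.
3. If there is no cut vertex, obtain one estimate by averaging over vertex deletions.
4. Obtain a second estimate by Cauchy–Schwarz over the edges.
5. Choose between the two estimates by a case analysis.

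The simplest earlier proof known to me is that of Hu and Han [6]. They keep steps 1–4 and replace step 5 by a convex combination of the two estimates. They also extend the theorem to signed graphs.

**What is new.** We do not use (1). Instead we construct one family of unit vectors for each graph (Lemma 2). Steps 1, 4 and 5 disappear. Step 2 becomes the remark that any unit vector can be rotated onto any other. Step 3 becomes a concatenation of vectors and one application of Jensen's inequality. The key is to carry a lower bound on each individual edge, condition (a) below, through the induction.

Bounding square energies by means of unit vectors goes back to Ando and Lin [3] and Coutinho and Spier [4]. The overview in [8, §1.2] observes that vectors satisfying an equivalent form of condition (b) below would suffice. It does not construct them, but passes by semidefinite duality to (1). The idea of splitting at a cut vertex, and otherwise deleting each vertex in turn, is also from [8].

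Section 2 is the entire proof of Theorem 1. Section 3 contains by-products and is not needed for it.

## 2. The proof

Let $f(t)=2t/(1+t)$. This function is concave on $[0,\infty)$.

**Lemma 2.** *Let $G$ be a connected graph on $n\ge2$ vertices. There are unit vectors $z_v$, $v\in V(G)$, in a Euclidean space such that the numbers $c_{uv}=-\langle z_u,z_v\rangle$ satisfy*
$$
\text{(a)}\quad c_e\ge\frac1{n-1}\ \text{ for every edge } e,
\qquad\qquad
\text{(b)}\quad \sum_{e\in E(G)}f(c_e)\ge n-1 .
$$

*Proof.* We use induction on $n$. For $n=2$, take two opposite unit vectors. Now let $n\ge3$.

Suppose $G$ has a cut vertex $v$. Then $G$ is the union of two smaller connected graphs that share only $v$, and their orders satisfy $(n_1-1)+(n_2-1)=n-1$. Take vectors for both graphs in a common space, and rotate one family so that the two vectors at $v$ coincide. No $c_e$ changes, so (a) and (b) hold.

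Otherwise, every $G-w$ is connected. Take vectors $z^w_v$ for $G-w$, with edge values $c^w_e$, and put $z^w_w=0$. Concatenate them:
$$
z_v=\frac1{\sqrt{n-1}}\bigoplus_{w\in V(G)}z^w_v .
$$
These are unit vectors. For each edge $e$ we have $c_e=t_e/(n-1)$, where $t_e=\sum_{w\notin e}c^w_e$. This sum has $n-2$ terms, each at least $1/(n-2)$. Hence $t_e\ge1$, which is (a). Using first $t_e\ge1$ and then concavity,
$$
f(c_e)=\Big(1-\frac1{n-1+t_e}\Big)f\Big(\frac{t_e}{n-2}\Big)
\ \ge\ \frac{n-1}{n}\,f\Big(\frac{t_e}{n-2}\Big)
\ \ge\ \frac{n-1}{n(n-2)}\sum_{w\notin e}f(c^w_e). \tag{2}
$$
Sum over $e$. By induction, each of the $n$ graphs $G-w$ contributes at least $n-2$ to the double sum on the right. This gives (b). ∎

*Proof of Theorem 1.* The case $n=1$ is trivial, so let $n\ge2$. Let $A$ be the adjacency matrix of $G$ or its negative. We must show that $s^+(A)\ge n-1$.

Write $A=P-N$, where $P$ and $N$ are the positive and negative spectral parts. Both are positive semidefinite, $PN=0$, and $s^+(A)=\sum_{u,v}P_{uv}^2$. Take the vectors $z_v$ of Lemma 2. Since $N$ is the Gram matrix of some vectors $y_v$,
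$$
\sum_{u,v}\langle z_u,z_v\rangle N_{uv}^2=\Big\|\sum_v z_v\otimes y_v\otimes y_v\Big\|^2\ge0. \tag{3}
$$
Therefore
$$
s^+(A)\ \ge\ \sum_{u,v}\big(P_{uv}^2+c_{uv}N_{uv}^2\big). \tag{4}
$$
If $uv$ is not an edge (this includes $u=v$), then $P_{uv}=N_{uv}$ and $c_{uv}\ge-1$, so the summand is nonnegative. If $e=uv$ is an edge, then $(P_e-N_e)^2=1$, so
$$
P_e^2+c_eN_e^2=\frac{c_e(P_e-N_e)^2+(P_e+c_eN_e)^2}{1+c_e}\ \ge\ \frac{c_e}{1+c_e}. \tag{5}
$$
Each edge occurs twice in (4). Hence $s^+(A)\ge\sum_e f(c_e)\ge n-1$. ∎

## 3. By-products

### 3.1. Inequality (1)

Lemma 2 also gives (1), so nothing is lost by bypassing it. Let $n\ge2$, and let $M$ be positive semidefinite and entrywise nonnegative. The trace of a product of two positive semidefinite matrices is nonnegative, so $\sum_{u,v}c_{uv}M_{uv}\le0$. Hence
$$
\sum_e2(1+c_e)M_e\le\sum_{u,v}(1+c_{uv})M_{uv}\le\sum_{u,v}M_{uv}.
$$
By (b),
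$$
\sum_e\frac2{1+c_e}=2m-\sum_ef(c_e)\le2m-n+1 .
$$
Multiplying these two bounds and applying Cauchy–Schwarz gives (1).

### 3.2. Signed graphs and equality

A *signed adjacency matrix* of $G$ is a symmetric matrix with entries $\pm1$ on the edges and $0$ elsewhere. The proof of Theorem 1 applies to such a matrix word for word. This recovers the bound $s^+(A)\ge n-1$ of Hu and Han, who asked for the equality cases [6, §6].

**Theorem 3.** *Let $A$ be a signed adjacency matrix of a connected graph $G$ on $n\ge2$ vertices. Then $s^+(A)=n-1$ if and only if $G$ is a tree or $A=I-\sigma\sigma^{\top}$ for some $\sigma\in\{\pm1\}^n$.*

Since $s^+(A)+s^+(-A)=2m$, this also determines when $s^+(A)=2m-n+1$, which is the other half of their problem.

For ordinary graphs, Theorem 3 says that $s^+(G)=n-1$ exactly for trees, and $s^-(G)=n-1$ exactly for trees and complete graphs. This was conjectured in [2] and proved by Hu, Liu and Wang [7], using Zhang's $P_3$-removal lemma and a detailed equality analysis of (1).

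*Proof.* A signed tree is bipartite, so its spectrum is symmetric and $s^+(A)=\frac12\operatorname{tr}A^2=n-1$. The matrix $I-\sigma\sigma^\top$ has the eigenvalue $1$ with multiplicity $n-1$, and its remaining eigenvalue is negative. So equality holds in both cases.

Conversely, suppose that $s^+(A)=n-1$ and that $G$ is not a tree.

*Choice of vectors.* For each block $B$ of $G$, take the vectors $z^B_v$ constructed in Lemma 2. Every component of $G-E(B)$ contains exactly one vertex of $B$. Let $\pi_B(x)$ be the one in the component of $x$, and put
$$
z_x=\bigotimes_B z^B_{\pi_B(x)} .
$$
The ends of an edge outside $B$ have the same image under $\pi_B$. So every edge keeps the value $c_e>0$ that it has in its own block. As $\sum_B(|V(B)|-1)=n-1$, these unit vectors satisfy (b).

The proof of Theorem 1 applies to these vectors, and all its inequalities must be tight. Thus (b) is tight in every block, (3) is tight, and:

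- (i) on every edge, $N_e=-A_e/(1+c_e)\ne0$ and $P_e=-c_eN_e\ne0$;
- (ii) $P_{xy}=N_{xy}=0$ whenever $x,y$ are nonadjacent and $\langle z_x,z_y\rangle<1$.

*Blocks are complete.* Fix a block $B$ with $b\ge3$ vertices, and write $\pi=\pi_B$. The first inequality in (2) is strict unless $t_e=1$. So every edge of $B$ has $c_e=1/(b-1)$ and $f(c_e)=2/b$. The latter values sum to $b-1$, so $B$ is complete. It follows that $|\langle z_x,z_y\rangle|\le1/(b-1)<1$ whenever $\pi(x)\ne\pi(y)$.

*There is only one block.* If $B\ne G$, choose an edge $vw$ with $v\in B$ and $w\notin B$, and a vertex $u\in B-v$. Consider any vertex $x\ne v$.

- If $\pi(x)=v$, then $x$ is not adjacent to $u$, so $P_{ux}=0$ by (ii).
- If $\pi(x)\ne v$, then $x$ is not adjacent to $w$, so $N_{xw}=0$ by (ii).

Therefore $0=(PN)_{uw}=P_{uv}N_{vw}$, contradicting (i). Hence $G=K_n$.

*The signs.* Put $\alpha=(n-1)/n$. By (i), $N_{uv}=-\alpha A_{uv}$ for $u\ne v$. Equality in (3) then gives $\sum_vN_{vv}^2=n\alpha^2$. Positive semidefiniteness gives
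$$
N_{uu}^2+N_{vv}^2\ge2N_{uu}N_{vv}\ge2\alpha^2\qquad(u\ne v).
$$
Summing over pairs shows that all these inequalities are tight, so $N_{vv}=\alpha$ for every $v$. Thus $N/\alpha$ is the Gram matrix of unit vectors whose inner products are all $\pm1$. Hence $N=\alpha\sigma\sigma^\top$ for some $\sigma\in\{\pm1\}^n$, and $A=I-\sigma\sigma^\top$. ∎

### 3.3. Weighted graphs

**Theorem 4.** *Let $G$ be connected, and let $A$ be a real symmetric matrix indexed by $V(G)$ with $A_{uv}=0$ unless $uv\in E(G)$. Then*
$$
\min\{s^+(A),s^-(A)\}\ \ge\ \min_T\sum_{e\in E(T)}A_e^2,
$$
*where $T$ ranges over the spanning trees of $G$.*

*Proof.* Assume $n\ge2$. Give each edge $e$ the weight $A_e^2$, and let $\mu(G)$ be the minimum weight of a spanning tree. Since $P_e-N_e=A_e$, inequality (4) and the identity in (5), applied to $\pm A$, give
$$
s^\pm(A)\ge\sum_eA_e^2f(c_e).
$$
We show that this sum is at least $\mu(G)$ by following the induction in Lemma 2. The claim is clear for $n=2$, and both sides are additive at a cut vertex.

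If there is no cut vertex, then by (2) it suffices to show that
$$
\sum_w\mu(G-w)\ge\frac{n(n-2)}{n-1}\,\mu(G).
$$
Let $\ell_w$ be the least weight of an edge at $w$. Adding that edge to a spanning tree of $G-w$ shows that $\mu(G-w)\ge\mu(G)-\ell_w$.

Root a minimum spanning tree of $G$ at a vertex $r$ with $\ell_r$ least, and match every other vertex with the edge to its parent. This gives
$$
\mu(G)\ge\sum_{w\ne r}\ell_w\ge\frac{n-1}{n}\sum_w\ell_w .
$$
Hence $\sum_w\mu(G-w)\ge\big(n-\frac n{n-1}\big)\mu(G)$, as required. ∎
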